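\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gEnd}{\underline{End}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}
\title[Noncommutative resolutions in dimension six]{The noncommutative Bondal--Orlov conjecture fails in dimension six}
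\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative resolution, noncommutative isolated singularity, cluster tilting module, derived equivalence, Euler form}
\subjclass[2020]{14A22, 16S38, 16E35, 16E65, 16G50}

\begin{abstract}
Li and Wu proved that the noncommutative resolutions of a balanced Cohen--Macaulay isolated singularity of dimension $d$ correspond to its $(d-1)$-cluster tilting modules, and that any two of them are derived equivalent when $d\leqslant 3$. We show that this uniqueness fails in dimension six. Over an arbitrary field, and for each even $d\geqslant 6$, we construct an AS-Gorenstein isolated singularity of dimension $d$ with two noncommutative resolutions that are not derived equivalent. The two cluster tilting modules differ in only two indecomposable summands. The Euler form of one resolution is even, and that of the other is not.
\end{abstract}

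\maketitle
\tableofcontents

\section{Introduction}
Bondal and Orlov \cite{BO} predicted that the derived category of a crepant resolution depends only on the singularity. Van den Bergh \cite{V} extended the prediction to noncommutative crepant resolutions. For module-finite algebras of dimension at most three, derived equivalences between such resolutions were obtained by Iyama, Reiten and Wemyss \cite{I,IR,IW}. Versions for noncommutative graded singularities were then studied by Qin, Wang and Zhang \cite{QWZ} and by He and Ye \cite{HY}.

We work in the framework of Li and Wu \cite{LW}. Let $A$ be a balanced Cohen--Macaulay (CM) isolated singularity of dimension $d\geqslant2$. A \emph{noncommutative resolution} of $A$ is a noetherian commonly graded AS-regular algebra $\gEnd_A(M)$, where the generator $M$ induces an equivalence between the noncommutative quasi-projective spaces of the two algebras. The main theorems of \cite{LW} describe these resolutions from both sides. An AS-regular algebra $B$ resolves $eBe$ whenever $B/BeB$ is finite-dimensional, and the modules $M$ that give resolutions of $A$ are exactly the $(d-1)$-cluster tilting modules. The description is completed by a uniqueness theorem: the resolutions of $A$ are Morita equivalent if $d=2$ and derived equivalent if $d=3$ \cite[Theorem 5.12]{LW}. The noncommutative Bondal--Orlov conjecture in this setting asks for a positive answer to the following question.

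\begin{question}\label{question}
Is the derived category of a noncommutative resolution of $A$ determined by $A$ in every dimension?
\end{question}

Positive results in higher dimensions are known under additional hypotheses. Examples are the reduction to threefolds of Enomoto \cite{En} and the results for finite CM type in \cite{QHH}. Hanihara and Iyama \cite{HI} conjectured a related lifting property for Calabi--Yau dg algebras. In the negative direction, Hu and Schimpf \cite{HS} found a projective fourfold with two inequivalent strongly crepant categorical resolutions. One of these is glued from two open charts, so their example does not address Question \ref{question}.

We answer Question \ref{question} negatively, already for $d=6$. For finite-dimensional modules $Y,Z$ over a noetherian algebra of finite global dimension, put
$$\langle Y,Z\rangle=\sum_i(-1)^i\dim_k\Ext^i(Y,Z).$$
Call this \emph{Euler form} \emph{even} if $\langle Y,Y\rangle$ is even for every bounded complex $Y$ of finite-dimensional modules.

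\begin{theorem}[Theorem \ref{main}]\label{intro main}
Let $k$ be any field, and let $d\geqslant6$ be even. There is a noetherian $\mathbb N$-graded AS-Gorenstein isolated singularity $A$ of dimension $d$ with $(d-1)$-cluster tilting modules
$$M=A\oplus M_1\oplus M_2,\qquad N=A\oplus N_1\oplus N_2,$$
where the $M_i$ and $N_i$ are indecomposable, such that the following hold.
\begin{itemize}
\item[(1)] $\gEnd_A(M)$ and $\gEnd_A(N)$ are noncommutative resolutions of $A$.
\item[(2)] The Euler form of $\gEnd_A(M)$ is even, and that of $\gEnd_A(N)$ is not.
\item[(3)] $\gEnd_A(M)$ and $\gEnd_A(N)$ are not derived equivalent.
\end{itemize}
\end{theorem}

Statement (3) excludes every $k$-linear triangle equivalence, whether or not it respects the gradings or the singularity $A$. We do not settle Question \ref{question} in dimensions $4$ and $5$, and our argument does not apply in odd dimensions. The algebra $A$ is noncommutative, so we make no claim about resolutions of commutative Gorenstein rings.

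The first resolution $B$ is obtained from a McKay quiver algebra of a polynomial ring by dividing by a free involution. We choose the weights so that its Euler form is even, and we obtain $A$ by deleting two vertices. Koszul duality identifies the stable category of maximal Cohen--Macaulay (MCM) $A$-modules with the graded stable category of a self-injective algebra $E$ of dimension $16$. That category has an auto-equivalence given by twisting along a periodic module, and the twist carries $M$ to $N$. Finally, a Hilbert series computation shows that the twist replaces the Euler lattice of $B$ by an odd lattice.

Several of these ideas come from earlier work. Corners of regular algebras were studied in \cite{AIR}, and Koszul duality was applied to noncommutative quotient singularities in \cite{MU}. The twist is a graded two-vertex version of the stable spherical twist of Dugas \cite{Du}, which is modelled on \cite{ST} and was generalized in \cite{LL}. Dugas used it to produce stable equivalences that do not lift to derived equivalences, and our proof that it is invertible follows his strategy. The change of lattice is an instance of Kneser's neighbour construction \cite{Kn}. Our contribution is to realize such a twist on an isolated singularity of dimension six, inside a resolution whose parity it changes.

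Section \ref{prelim} collects the results that we use. In Section \ref{regular} we construct $B$ and $A$. Section \ref{stable} describes the stable category of $A$ and its twist. Theorem \ref{intro main} is proved in Section \ref{resolutions}, and Section \ref{examples} records the numbers for $d=6$.

\section{Preliminaries}\label{prelim}
\subsection{Notations and conventions}
Algebras and functors are linear over a field $k$, and modules are right modules. We follow the terminology of \cite{LW}. In particular, \emph{commonly graded} means $\ZZ$-graded, locally finite and bounded below. We write $\gr A$ for the category of finitely generated graded modules, $Y(n)_i=Y_{n+i}$ for the shift, $\gHom$ and $\gExt$ for the graded Hom and Ext spaces, and $D$ for the graded $k$-dual. The category $\add_AM$ consists of the summands of finite sums of shifts of $M$. For $Y,Z\in\gr A$, put
$$h(Y,Z)=\sum_n\dim_k\gHom_A(Y,Z)_n\,t^n\in\ZZ(\!(t)\!).$$

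Two algebras are \emph{derived equivalent} if their categories $\D(\Mod -)$ are triangle equivalent. An equivalence given by a graded tilting complex yields such an equivalence on forgetting the grading.

\subsection{Noncommutative resolutions}
An MCM $A$-module $M$ is \emph{$(d-1)$-cluster tilting} if, for every MCM module $Z$, each of the two conditions
$$\gExt^i_A(M,Z)=0\ \ (0<i<d-1),\qquad \gExt^i_A(Z,M)=0\ \ (0<i<d-1)$$
is equivalent to $Z\in\add_AM$. We need the following results of Li and Wu. The first is their theorem for the projective module $eB$.

\begin{theorem}[{\cite[Theorem 1.4]{LW}}]\label{LW1}
Let $B$ be a noetherian commonly graded AS-regular algebra of dimension $d\geqslant2$ with canonical module $\Omega_B$. Let $e\in B_0$ be an idempotent with $\dim_kB/BeB<\infty$. Then $A=eBe$ is a balanced CM isolated singularity of dimension $d$, the $A$-module $Be$ is $(d-1)$-cluster tilting, and $B\cong\gEnd_A(Be)$ is a noncommutative resolution of $A$. The algebra $A$ is AS-Gorenstein if and only if $e\Omega_Be$ is a projective $A$-module.
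\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{LW}}]\label{LW2}
Let $A$ be a balanced CM isolated singularity of dimension $d\geqslant2$, and let $N$ be a $(d-1)$-cluster tilting module. Then $\gEnd_A(N)$ is a noncommutative resolution of $A$. It is noetherian and AS-regular of global dimension $d$.
\end{theorem}

Let $A$ be a noetherian AS-Gorenstein algebra. Its canonical module is invertible, so $Y\in\gr A$ is MCM if and only if $\gExt_A^i(Y,A)=0$ for all $i>0$; see \cite[Section 2]{LW}. The MCM modules form a Frobenius category. We denote its stable category by $\cS_A$ and the suspension by $[1]$. By Buchweitz \cite{Bu}, $\cS_A$ is the quotient of $\D^b(\gr A)$ by the perfect complexes, and
$$\gExt^i_A(Y,Z)_n=\cS_A(Y,Z(n)[i])\qquad(i>0).$$

\begin{lemma}\label{transport}
Let $\phi$ be a triangle auto-equivalence of $\cS_A$ commuting with $(1)$, and let $M$ be $(d-1)$-cluster tilting. If $N$ is an MCM generator isomorphic to $\phi M$ in $\cS_A$, then $N$ is $(d-1)$-cluster tilting.
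\end{lemma}
\begin{proof}
Both $M$ and $N$ are generators. By the Krull--Schmidt property, membership in $\add_AM$ or $\add_AN$ can therefore be tested in $\cS_A$. The Ext groups in the definition are morphism spaces in $\cS_A$, so $\phi$ preserves both conditions.
\end{proof}

\subsection{Euler forms}
Let $C$ be a noetherian commonly graded algebra of finite global dimension. Its Euler form is defined on all complexes of ungraded modules with finite-dimensional total cohomology, and it is additive on triangles.

\begin{lemma}\label{invariant}
Among such algebras, evenness of the Euler form is invariant under derived equivalence.
\end{lemma}
\begin{proof}
A complex $Y$ has finite-dimensional total cohomology if and only if $\bigoplus_i\Hom(P,Y[i])$ is finite-dimensional for every compact object $P$. Hence an equivalence preserves these complexes, and it preserves the numbers $\langle Y,Y\rangle$.
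\end{proof}

\begin{lemma}\label{Hilbert}
Let $P_1,\dots,P_l$ represent the indecomposable graded projective $C$-modules up to isomorphism and shift. Suppose that each local algebra $\gEnd_C(P_i)_0$ has residue field $k$, and let $S_i$ be the top of $P_i$. Then the matrix $H=(h(P_i,P_j))$ is invertible, $H^{-1}$ has entries in $\ZZ[t^{\pm1}]$, and
$$(H^{-1})_{ij}\big|_{t=1}=\langle S_j,S_i\rangle .$$
Moreover, for $Z\in\gr C$ the column $H^{-1}(h(P_i,Z))_i$ has entries in $\ZZ[t^{\pm1}]$.
\end{lemma}
\begin{proof}
Take a finite graded projective resolution of $Z$. Let $z_i\in\ZZ[t^{\pm1}]$ be the alternating sum of the multiplicities of $P_i$ in it, where $P_i(-n)$ counts as $t^n$. Then $(h(P_i,Z))_i=Hz$. Since $h(P_i,S_j)=\delta_{ij}$, we also have $z_i(1)=\langle Z,S_i\rangle$. Taking $Z=S_j$ gives the columns of $H^{-1}$.
\end{proof}

\section{An AS-regular algebra with even Euler form}\label{regular}
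From now on $d=2r$ with $r\geqslant3$. In this section we construct the first resolution $B$ and the singularity $A$.

\subsection{The weights}
Let $G_0$ be the abelian group with generators $\alpha,\bar\alpha,\epsilon$ and relations
$$4\alpha+4\bar\alpha=4\alpha-4\bar\alpha=2\epsilon=0.$$
It has order $64$, and $\alpha$ has order $8$. Let $G_1$ be the $\mathbb F_2$-vector space with basis $\gamma_j,\bar\gamma_j$ for $4\leqslant j\leqslant r$. Thus $G_1=0$ when $d=6$. The group $G=G_0\oplus G_1$ has an involutive automorphism $v\mapsto\bar v$ which exchanges the barred and unbarred generators and fixes $\epsilon$. Put
$$v^*=\bar v+\epsilon .$$
Since $\bar v-v\neq\epsilon$ for all $v$, the involution $*$ has no fixed points.

For $1\leqslant j\leqslant r$, let the involution $j\mapsto\bar j$ of $\{1,\dots,d\}$ exchange $j$ and $j+r$. Define weights by
$$w_1=\alpha,\quad w_2=-2\alpha,\quad w_3=\alpha+\epsilon+\gamma_4+\dots+\gamma_r,\quad w_j=\gamma_j\ \ (4\leqslant j\leqslant r),$$
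and $w_{\bar j}=\overline{w_j}$. Then $w_1+\dots+w_r=\epsilon$, so the sum of all $d$ weights is zero. For $I\subseteq\{1,\dots,d\}$ put $w_I=\sum_{j\in I}w_j$. For $w\in G$ put
$$n(w)=\#\{I\mid w_I=w\},\qquad c(w)=\sum_{w_I=w}(-1)^{|I|}.$$
The maps $I\mapsto I^c$ and $I\mapsto\bar I$ show that
\begin{equation}\label{sym}
c(w)=c(-w)=c(\bar w).
\end{equation}

\begin{lemma}\label{count}
\begin{itemize}
\item[(1)] Let $w=i\alpha+j\bar\alpha+\kappa\epsilon$ with $|i|,|j|\leqslant2$. If $|i|,|j|\leqslant1$, then $n(w)=2$. If exactly one of $|i|,|j|$ equals $2$, then $n(w)=1$.
\item[(2)] For every $v\in G$, the number $n(v^*-v)$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $w_I\in G_0$ if and only if $I$ contains all or none of $\{3,\dots,r\}$, and all or none of $\{\bar3,\dots,\bar r\}$. The eight unions of the sets $\{1\}$, $\{2\}$, $\{3,\dots,r\}$ have weights
$$0,\quad \epsilon,\quad \alpha,\quad \alpha+\epsilon,\quad -\alpha,\quad -\alpha+\epsilon,\quad -2\alpha,\quad 2\alpha+\epsilon .$$
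The barred indices give the conjugate list. Two distinct points of $[-2,2]^2\cap\ZZ^2$ are congruent modulo $\ZZ(4,4)+\ZZ(4,-4)$ only if both are corners. Hence, in the stated cases, $I$ is obtained by choosing a weight $i\alpha+\kappa_1\epsilon$ from the first list and a weight $j\bar\alpha+\kappa_2\epsilon$ from the second, with $\kappa_1+\kappa_2\equiv\kappa$ modulo $2$. The assertion follows.

(2) The element $w=v^*-v$ satisfies $\bar w=-w$. So $I\mapsto\bar I^{\,c}$ is an involution on the subsets of weight $w$. Its fixed points are the subsets of weight $w$ containing exactly one element of each pair $\{j,\bar j\}$. Write $z^u$ for the basis element of $\mathbb F_2[G]$ corresponding to $u\in G$. Modulo $2$, the number of fixed points is the coefficient of $z^w$ in $\prod_{j=1}^r(z^{w_j}+z^{w_{\bar j}})$. With $\delta=\bar\alpha-\alpha$ and $\delta_j=\gamma_j+\bar\gamma_j$, this product is a unit times
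$$(1+z^{\delta})(1+z^{-2\delta})(1+z^{\delta+\delta_4+\dots+\delta_r})\prod_{j=4}^r(1+z^{\delta_j}).$$
Since $z^{\delta_j}(1+z^{\delta_j})=1+z^{\delta_j}$, the third factor may be replaced by $1+z^\delta$. Finally,
$$(1+z^\delta)^2(1+z^{-2\delta})=z^{2\delta}+z^{-2\delta}=0,$$
because $4\delta=0$.
\end{proof}

\subsection{The resolution and the singularity}
Let $K$ be the algebra generated by orthogonal idempotents $e_v$ $(v\in G)$ with sum $1$ and an element $g$, subject to
$$g^2=1,\qquad ge_v=e_{v^*}g .$$
As $*$ has no fixed points, $K$ is a product of copies of $M_2(k)$ in every characteristic. Its simple modules are the $e_vK$, and $e_vK\cong e_uK$ exactly when $u\in\{v,v^*\}$.

Let $V$ have basis $x_1,\dots,x_d$, let $R=k[x_1,\dots,x_d]$, and let $\Lambda$ be the exterior algebra on the dual basis $\xi_1,\dots,\xi_d$. All these generators have degree $1$. Define graded algebras $\tB=K\otimes R$ and $\tB^!=K\otimes\Lambda$ by the commutation rules
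$$e_vx_j=x_je_{v-w_j},\quad gx_j=x_{\bar j}g;\qquad e_v\xi_j=\xi_je_{v+w_j},\quad g\xi_j=\xi_{\bar j}g .$$
Each is the skew group algebra of a McKay quiver algebra by an involution. A $\tB$-module is a $G$-graded $R$-module, with $x_j$ of weight $-w_j$, together with a compatible involution taking weight $v$ to weight $v^*$.

Choose a set $Q\subset G$ of representatives of the $*$-orbits containing $0$, $\alpha$ and $2\alpha$. Let $\varepsilon=\sum_{v\in Q}e_v$, and put
$$B=\varepsilon\tB\varepsilon,\qquad B^!=\varepsilon\tB^!\varepsilon,\qquad f=e_0+e_\alpha,\qquad e=\varepsilon-f,\qquad A=eBe .$$
We identify modules over $B$ and $\tB$, and over $B^!$ and $\tB^!$, by Morita equivalence. For $v\in Q$, let $S_v$ and $L_v$ be the simple modules over $B$ and $B^!$ at $v$, concentrated in degree zero.

\begin{proposition}\label{B and A}
The algebra $B$ is noetherian and AS-regular of dimension $d$. The algebra $A$ is an AS-Gorenstein isolated singularity of dimension $d$. The module $Be$ is $(d-1)$-cluster tilting, and $B\cong\gEnd_A(Be)$ is a noncommutative resolution of $A$.
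\end{proposition}
\begin{proof}
The algebra $\tB$ is finite over $R$ on both sides, so it is noetherian. For any $\tB$-module $Y$, the Koszul resolution of the $R$-module $Y$,
\begin{equation}\label{Koszul}
0\to Y\otimes\textstyle\bigwedge^dV\otimes R\to\dots\to Y\otimes V\otimes R\to Y\otimes R\to Y\to0,
\end{equation}
respects the weights and the involution. Its terms are the modules $(Y\otimes\bigwedge^iV)\otimes_K\tB$, which are projective because $K$ is semisimple. The same holds for left modules, so the global dimension is at most $d$.

For $Y=S_v$, the $\tB$-dual of this resolution is again a Koszul complex. Since $\bigwedge^dV$ has weight zero, we obtain $\gExt^i_B(S_v,B)=0$ for $i\neq d$ and $\gExt^d_B(S_v,B)\cong(DS_v)(d)$. The same computation applies on the left. Thus $B$ is AS-regular of dimension $d$.

Let $\Sigma=\{0,\alpha,0^*,\alpha^*\}\subset G_0$. The ideal $\tB e\tB$ contains $e_u$ for all $u\notin\Sigma$. We claim that no coset $v+\ZZ w_j$ lies in $\Sigma$. This is clear if $w_j\notin G_0$. Otherwise $w_j$ has order at least $4$, so such a coset would equal $\Sigma$. Then $\Sigma$ would be a subgroup of order $4$ containing $\alpha$, which is impossible. Since $e_vx_j^m=x_j^me_{v-mw_j}$, the claim shows that $\tB e\tB$ contains a power of each $x_j$. Hence $B/BeB$ is finite-dimensional, and Theorem \ref{LW1} applies.

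The bimodule $\Omega_B$ is invertible, so each $e_u\Omega_B$ is an indecomposable projective module. Local duality gives $\gExt^d_B(S_v,\Omega_B)\cong DS_v$. Hence $\gExt_B^d(S_u,e_u\Omega_B)\neq0$. By the computation above, this forces $e_u\Omega_B$ to be a shift of $e_uB$. Therefore $e\Omega_Be$ is a projective $A$-module, and $A$ is AS-Gorenstein.
\end{proof}

\begin{proposition}\label{even}
The Euler form of $B$ is symmetric and even. For $u,v\in Q$,
\begin{equation}\label{Euler}
\langle S_u,S_v\rangle=c(u-v)+c(u^*-v).
\end{equation}
If $\theta=[S_0]+[S_\alpha]$, then $\langle\theta,S_{2\alpha}\rangle$ is odd.
\end{proposition}
\begin{proof}
For finite-dimensional modules $Y$ and $Z$, graded or not, \eqref{Koszul} gives
$$\langle Y,Z\rangle=\sum_i(-1)^i\dim_k\Hom_K(Y\otimes\textstyle\bigwedge^iV,Z).$$
So the form depends only on the underlying $K$-modules, and it suffices to consider integer combinations of the $S_v$. The multiplicity of $S_v$ in $S_u\otimes\bigwedge^iV$ is the dimension of the part of weight $v$, which gives \eqref{Euler}.

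The form is symmetric by \eqref{sym}, since $v^*-u=-\overline{(u^*-v)}$. By Lemma \ref{count}, the diagonal entries $c(0)+c(v^*-v)$ are even. Hence the form is even. Finally, modulo $2$,
$$\langle\theta,S_{2\alpha}\rangle\equiv n(-2\alpha)+n(-2\alpha+\epsilon)+n(-\alpha)+n(-2\alpha+\bar\alpha+\epsilon)=1+1+2+1 .\qedhere$$
\end{proof}

\section{An auto-equivalence of the stable category}\label{stable}
In this section we describe $\cS_A$ by means of the algebra $E=fB^!f$, and we construct the twist. For graded modules over $B^!$ and $E$ we write $Y\{n\}=Y(-n)$. The symbol $(n)$ will be reserved for the shift coming from $A$.

\subsection{The algebra $E$}
Put $\xi=\xi_1$, $\zeta=\xi_2$ and $\eta=\xi_3\cdots\xi_r$, and denote their conjugates under $g$ by bars. Their weights are $\alpha$, $-2\alpha$ and $\alpha+\epsilon$. So $E$ contains the elements
$$a=e_0\,\xi\,e_\alpha,\qquad b=e_\alpha\,\xi\zeta\,e_0,\qquad p=e_0\,\bar\eta g\,e_\alpha,\qquad q=e_\alpha\,\eta\zeta g\,e_0,$$
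of degrees $1$, $2$, $r-2$ and $r-1$.

\begin{lemma}\label{E}
We have $ab=ba=pq=qp=0$. The modules $e_0E$ and $e_\alpha E$ have the bases
\begin{align*}
&e_0,\quad a,\ aq,\ aqa,\quad p,\ pb,\ pbp,\quad (aq)^2=\pm(pb)^2;\\
&e_\alpha,\quad b,\ bp,\ bpb,\quad q,\ qa,\ qaq,\quad (bp)^2=\pm(qa)^2 .
\end{align*}
The algebra $E$ is self-injective, and $\langle\theta,\theta\rangle=4+4(-1)^r$.
\end{lemma}
\begin{proof}
Each of the four products contains a repeated exterior variable. The space $e_uB^!e_v$ has a basis consisting of the $e_u\xi_I$ with $u+w_I=v$ and the $e_u\xi_Ig$ with $u+w_I=v^*$. For $u,v\in\{0,\alpha\}$ it has dimension $4$, by Lemma \ref{count}(1). So $e_0E$ and $e_\alpha E$ have dimension $8$. Up to sign, the six middle elements in the two lists are
\begin{align*}
&\xi,\quad \xi\eta\zeta g,\quad \xi\eta\zeta\bar\xi g,\qquad \bar\eta g,\quad \bar\xi\bar\eta\bar\zeta g,\quad \eta\bar\xi\bar\eta\bar\zeta;\\
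&\xi\zeta,\quad \xi\zeta\bar\eta g,\quad \xi\zeta\bar\xi\bar\eta\bar\zeta g,\qquad \eta\zeta g,\quad \eta\zeta\bar\xi g,\quad \eta\zeta\bar\xi\bar\eta\bar\zeta,
\end{align*}
multiplied on the left by $e_0$ and $e_\alpha$ respectively. The last element of each list is the product of all the $\xi_j$, multiplied by the same idempotent. These monomials are distinct, so they form bases.

Every basis element can be completed, on either side, to one of the two elements of degree $d$. Thus the sum of the coefficients of these two elements is a Frobenius form on $E$.

By \eqref{Euler}, $\langle\theta,\theta\rangle=\sum_i(-1)^i\dim_kE_i$. The degrees in the two lists are
$$0,\ 1,\ r,\ r+1,\ r-2,\ r,\ 2r-2,\ 2r;\qquad 0,\ 2,\ r,\ r+2,\ r-1,\ r,\ 2r-1,\ 2r .$$
Each list contributes $2+2(-1)^r$.
\end{proof}

Let $\cS$ be the stable category of $\gr E$, and define $(1)=\{1\}[1]$ on $\cS$. We also write $L_0$ and $L_\alpha$ for the two simple $E$-modules.

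\begin{proposition}\label{BGG}
There is a triangle equivalence $\cS_A\simeq\cS$ which commutes with $(1)$ and sends $e_vBe$ to $L_v$ for $v\in\{0,\alpha\}$.
\end{proposition}
\begin{proof}
By \eqref{Koszul}, $\tB$ is a Koszul ring over $K$, and its Koszul dual is $\tB^!$. The first is noetherian and the second is finite-dimensional. Hence Koszul duality \cite[Theorem 2.12.6]{BGS} gives an equivalence
$$\mathbf F:\D^b(\gr B^!)\longrightarrow\D^b(\gr B).$$
It sends a $\tB^!$-module $Y$ to the complex with terms $Y_i\otimes R(i)$ in cohomological degree $i$ and differential $\sum_j\xi_j\otimes x_j$. This formula gives
$$\mathbf F\circ\{1\}[1]\cong(1)\circ\mathbf F,\qquad \mathbf F(L_v)=e_vB,\qquad \mathbf F(e_vB^!)\cong S_v(d)[-d].$$
In the last isomorphism we use again that the weights sum to zero.

The functor $Y\mapsto Ye$ identifies $\gr A$ with the quotient of $\gr B$ by the Serre subcategory $\gr(B/BeB)$. Since $B/BeB$ is finite-dimensional, this subcategory is generated by the shifts of $S_0$ and $S_\alpha$. The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem 3.2]{Mi}. Therefore $\cS_A$ is the quotient of $\D^b(\gr B)$ by the thick subcategory generated by the shifts of
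$$S_0,\quad S_\alpha,\quad e_uB\quad(u\in Q\setminus\{0,\alpha\}).$$
In the same way, $Y\mapsto Yf$ identifies $\cS$ with the quotient of $\D^b(\gr B^!)$ by the thick subcategory generated by the shifts of
$$e_0B^!,\quad e_\alpha B^!,\quad L_u\quad(u\in Q\setminus\{0,\alpha\}).$$
The functor $\mathbf F$ matches these two subcategories.
\end{proof}

\subsection{The twist}
Consider the modules
$$X_0=e_0E/aE,\qquad X_\alpha=e_\alpha E/bE,$$
with bases $e_0,p,pb,pbp$ and $e_\alpha,q,qa,qaq$. Put $X=X_0$ and $s=2d-3$.

\begin{lemma}\label{X}
The following hold in $\cS$.
\begin{itemize}
\item[(1)] $X[1]\cong X(3)$, $X_0\{n\}\cong X(-2n)$ and $X_\alpha\{n\}\cong X(-2n-1)$.
\item[(2)] $\cS(X,Y)\cong D\cS(Y,X(s))$ for every $Y$.
\item[(3)] $\cS(X(n),X)$ is one-dimensional for $n\in\{0,-s\}$ and is zero otherwise.
\item[(4)] For $v\in\{0,\alpha\}$, the spaces $\bigoplus_n\cS(X(n),L_v)$ and $\bigoplus_n\cS(L_v,X(n))$ are one-dimensional.
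\end{itemize}
\end{lemma}
\begin{proof}
(1) Lemma \ref{E} gives $aE\cong X_\alpha\{1\}$ and $bE\cong X_0\{2\}$. Thus
$$X_0[-1]\cong X_\alpha\{1\},\qquad X_\alpha[-1]\cong X_0\{2\}.$$
It follows that $X_\alpha(1)\cong X$ and $X\{3\}\cong X[-2]$. Hence $X(3)\cong X[1]$ and $X\{1\}\cong X(1)[-1]\cong X(-2)$.

(2) By Auslander--Reiten duality, $Y\mapsto D\gHom_E(Y,E)[-1]$ is a Serre functor of $\cS$. We have $\gHom_E(X,E)=\{y\in Ee_0\mid ya=0\}=Eb$, with basis $b,pb,bpb,(pb)^2$. The dual of this uniserial module is four-dimensional and is generated by an element of degree $-d$ at the vertex $0$ which is annihilated by $a$. So it is $X\{-d\}$. By (1), $X\{-d\}[-1]\cong X(s)$.

(3) A homomorphism $X_0\{n\}\to Y$ is an element $y\in Y_ne_0$ with $ya=0$. It factors through a projective module exactly when it extends along the embedding $X_0\{2\}\cong bE\subset e_\alpha E$, suitably shifted. This means $y\in Yb$. The same argument applies to $X_\alpha$. So $\cS(X_v\{n\},Y)$ is the cohomology at $Y_ne_v$ of the complex
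\begin{equation}\label{periodic}
\cdots\xrightarrow{\ b\ }Ye_0\xrightarrow{\ a\ }Ye_\alpha\xrightarrow{\ b\ }Ye_0\xrightarrow{\ a\ }\cdots .
\end{equation}
For $Y=X$, the only nonzero differential sends $p$ to $pb$. The surviving classes are $e_0$ and $pbp$. The second has degree $d-2$ and lies at the vertex $\alpha$, and $X_\alpha\{d-2\}\cong X(-s)$.

(4) The first space is computed by \eqref{periodic}, and the second is dual to it by (2).
\end{proof}

Let $E'\subset E$ be the subalgebra with basis $e_0,e_\alpha,a,b$. It is self-injective, and each graded $E'$-module is a sum of projective modules and simple modules. A module is projective over $E'$ exactly when \eqref{periodic} is exact. Lemma \ref{E} therefore shows that $E$ is projective over $E'$ on the right, and likewise on the left. Following \cite{Du}, let $W$ be the kernel of the multiplication map $E\otimes_{E'}E\to E$. This graded bimodule is projective over $E$ on each side. We obtain triangle functors
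$$\Phi=-\otimes_EW,\qquad \Theta=-\otimes_{E'}E$$
on $\cS$, commuting with $(1)$, and triangles
\begin{equation}\label{triangle}
\Phi Y\to\Theta Y\to Y\to\Phi Y[1]
\end{equation}
which are natural in $Y$.

The stable category of $\gr E'$ is semisimple, and its simple objects induce to the modules $X_v\{n\}$. By adjunction and Lemma \ref{X}(1), there is a natural isomorphism
\begin{equation}\label{Theta}
\Theta Y\cong\bigoplus_n\cS(X(n),Y)\otimes_kX(n),
\end{equation}
under which $\Theta Y\to Y$ is evaluation.

\begin{proposition}\label{twist}
The functor $\Phi$ is an auto-equivalence of $\cS$.
\end{proposition}
\begin{proof}
Let $\cX=\{X(n)\mid n\in\ZZ\}$. By Lemma \ref{X}(1) and (2), this set is closed under $[\pm1]$, and its left and right orthogonals coincide. Denote the common orthogonal by $\cX^\perp$. Then $\cX\cup\cX^\perp$ is a spanning class.

The functor $\Phi$ has both adjoints, given by the two $E$-duals of $W$; see \cite[Section 3]{Du}. By Bridgeland's criterion \cite[Theorem 2.3]{Br}, it is fully faithful provided that it is bijective on the morphisms between objects of this spanning class.

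On $\cX^\perp$ we have $\Theta=0$, so \eqref{triangle} gives a natural isomorphism $\Phi\cong[-1]$. Next, choose nonzero morphisms $u_n:X(n-s)\to X(n)$. By \eqref{Theta} and Lemma \ref{X}(3),
$$\Theta X(n)=X(n)\oplus X(n-s),$$
and evaluation is the split epimorphism $(1,u_n)$. Hence $\Phi X(n)\cong X(n-s)$, embedded in $\Theta X(n)$ by $\binom{-u_n}{1}$. Since $u_nu_{n-s}=0$, we have
$$\Theta(u_n)=\begin{pmatrix}0&0\\1&0\end{pmatrix}:X(n-s)\oplus X(n-2s)\to X(n)\oplus X(n-s).$$
Therefore $\Phi(u_n)=-u_{n-s}\neq0$. By Lemma \ref{X}(3), $\Phi$ is bijective on morphisms within $\cX$. It preserves both $\cX$ and $\cX^\perp$, and there are no nonzero morphisms between them. So $\Phi$ is fully faithful.

Let $\Psi$ be the right adjoint of $\Phi$, and let $Z$ be the cone of the counit $\Phi\Psi Y\to Y$. Then $Z$ is right orthogonal to the image of $\Phi$. This image contains $\cX$, so $Z\in\cX^\perp$. It also contains $\cX^\perp$, so $Z=0$. Thus $\Phi$ is dense.
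\end{proof}

\section{Derived inequivalent noncommutative resolutions}\label{resolutions}
In this section we apply the twist to the cluster tilting module $Be$ and compute the Euler form of the resulting resolution. We identify $\cS_A$ with $\cS$ by Proposition \ref{BGG}.

\subsection{The second resolution}
Put
$$M_1=e_0Be,\qquad M_2=(e_\alpha Be)(1),\qquad M=A\oplus M_1\oplus M_2 .$$
Then $\gEnd_A(M)$ is $B$, with one indecomposable projective module shifted. By Lemma \ref{X}(1), $\Theta M_1\cong\Theta M_2\cong X$.

Let $\phi=\Phi[1]$. Let $N_1$, $N_2$ and $Y$ be the MCM modules without projective summands that represent $\phi M_1$, $\phi M_2$ and $X[1]$. Set
$$N=A\oplus N_1\oplus N_2,\qquad C=\gEnd_A(N).$$
By Proposition \ref{twist} and Lemma \ref{transport}, $N$ is $(d-1)$-cluster tilting. By Theorem \ref{LW2}, $C$ is a noncommutative resolution of $A$.

The stable endomorphism algebra of $N_i$ is that of a simple $E$-module, namely $k$. So $N_i$ is indecomposable, and its degree-zero endomorphism algebra has residue field $k$. The modules $N_1$ and $N_2$ are not isomorphic up to shift, because $M_1$ and $M_2$ are not. Hence Lemma \ref{Hilbert} applies to $C$ as well as to $B$.

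The triangles \eqref{triangle} for $M_1$ and $M_2$ are realized by exact sequences
\begin{equation}\label{ses}
0\to M_i\to N_i'\to Y\to0,\qquad N_i'=N_i\oplus F_i,
\end{equation}
with $F_i$ projective. Let $F\to Y$ be a projective cover. Its kernel has no projective summand, since projective modules are injective among MCM modules. By Lemma \ref{X}(1), we therefore have an exact sequence
\begin{equation}\label{period}
0\to Y(-3)\to F\to Y\to0 .
\end{equation}
Write $Q'=Q\setminus\{0,\alpha\}$ and $A_u=e_uA$ for $u\in Q'$. Let $m_u$ be the number of indecomposable summands of $F$ that are shifts of $A_u$.

\subsection{Hilbert series}
The algebra $A$ is $\mathbb N$-graded with $A_0=k^{Q'}$. So the matrix $H_A=(h(A_u,A_{u'}))$ is invertible over $\ZZ[\![t]\!]$. For an MCM module $Z$, define a column and a row by
$$\pi(Z)=H_A^{-1}\,(h(A_u,Z))_u,\qquad \rho(Z)=(h(Z,A_u))_u\,H_A^{-1}.$$
Both are additive on exact sequences of MCM modules. The column $\pi(A_u(-n))$ is $t^n$ times the $u$-th unit vector, and the row $\rho(A_u(-n))$ is $t^{-n}$ times its transpose.

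\begin{lemma}\label{Schur}
For MCM modules $Z$ and $Z'$,
$$h(Z,Z')=\rho(Z)H_A\pi(Z')+\sigma(Z,Z'),$$
where
$$\sigma(Z,Z')=\sum_{l\geqslant0}\sum_{n}(-1)^l\dim_k\cS_A(Z,Z'(n)[-l])\,t^n .$$
\end{lemma}
\begin{proof}
Let $P_\bullet\to Z'$ be a minimal projective resolution with syzygies $Z'_l$. For each $l\geqslant0$ there is an exact sequence
$$0\to\gHom_A(Z,Z'_{l+1})\to\gHom_A(Z,P_l)\to\gHom_A(Z,Z'_l)\to\bigoplus_n\cS_A(Z,Z'_l(n))\to0 .$$
The lowest degrees of $P_l$ and $Z'_l$ tend to infinity with $l$, so the alternating sums of the Hilbert series converge in $\ZZ(\!(t)\!)$. We obtain
$$h(Z,Z')=\sum_l(-1)^lh(Z,P_l)+\sigma(Z,Z').$$
It remains to note that $h(Z,P_l)=\rho(Z)H_A\pi(P_l)$ and $\sum_l(-1)^l\pi(P_l)=\pi(Z')$.
\end{proof}

Let $H$ be the matrix of the series $h(-,-)$ on the modules $A_u$ $(u\in Q')$, $M_1$, $M_2$. Let $H'$ be the corresponding matrix for the modules $A_u$, $N_1'$, $N_2'$. By Lemma \ref{Hilbert} and Proposition \ref{even}, the value of $H^{-1}$ at $t=1$ is the Gram matrix of the Euler form of $B$ in the basis $S_u$ $(u\in Q')$, $S_0$, $S_\alpha$.

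\begin{lemma}\label{parity}
For every $u\in Q'$, we have $m_u\equiv\langle\theta,S_u\rangle\pmod 2$.
\end{lemma}
\begin{proof}
Applying $\gHom_A(M,-)$ to \eqref{period} gives an exact sequence
$$0\to\gHom_A(M,Y)(-3)\to\gHom_A(M,F)\to\gHom_A(M,Y)\to\bigoplus_n\cS_A(M,Y(n))\to0 .$$
Let $\mathbf h$ be the column of the series $h(-,Y)$ on the summands of $M$. By Lemma \ref{X}(4), each $M_i$ contributes one dimension to the last term, and the $A_u$ contribute nothing. Hence there are integers $n_1,n_2$ with
$$(1+t^3)\,H^{-1}\mathbf h=\begin{pmatrix}\pi(F)\\0\\0\end{pmatrix}+H^{-1}\begin{pmatrix}0\\t^{n_1}\\t^{n_2}\end{pmatrix}.$$
The module $Y$ embeds in a finitely generated projective module, so $\gHom_A(M,Y)$ is finitely generated over $\gEnd_A(M)$. By Lemma \ref{Hilbert}, $H^{-1}\mathbf h$ has entries in $\ZZ[t^{\pm1}]$. Setting $t=1$ in the $u$-th entry shows that $m_u+\langle\theta,S_u\rangle$ is even.
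\end{proof}

\begin{proposition}\label{neighbour}
The Euler form of $C$, on the lattice spanned by the graded simple modules up to shift, is isometric to the rational extension of the Euler form of $B$ on the lattice with basis
$$[S_u]-\frac{m_u}{2}\,\theta\quad(u\in Q'),\qquad [S_0],\qquad [S_\alpha].$$
\end{proposition}
\begin{proof}
Let $\pi_M$ have the columns $\pi(M_i)$, let $\rho_M$ have the rows $\rho(M_i)$, and let $\sigma_M=(\sigma(M_i,M_j))$. Lemma \ref{Schur} gives
$$H=\begin{pmatrix}1&0\\ \rho_M&1\end{pmatrix}\begin{pmatrix}H_A&0\\0&\sigma_M\end{pmatrix}\begin{pmatrix}1&\pi_M\\0&1\end{pmatrix}.$$
There is a similar factorization of $H'$. Its middle factor is the same, because $\phi$ is a triangle auto-equivalence commuting with $(1)$. By \eqref{ses},
$$\pi(N_i')=\pi(M_i)+\pi(Y),\qquad \rho(N_i')=\rho(M_i)+\rho(Y).$$
Writing $\mathbf 1=\binom11$, we conclude that
\begin{equation}\label{inverse}
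(H')^{-1}=\begin{pmatrix}1&-\pi(Y)\mathbf 1^T\\0&1\end{pmatrix}H^{-1}\begin{pmatrix}1&0\\-\mathbf 1\rho(Y)&1\end{pmatrix}.
\end{equation}
By \eqref{period},
$$(1+t^3)\pi(Y)=\pi(F),\qquad (1+t^{-3})\rho(Y)=\rho(F).$$
So the $u$-th entries of $\pi(Y)$ and $\rho(Y)$ are rational functions, and both take the value $m_u/2$ at $t=1$. Thus \eqref{inverse}, evaluated at $t=1$, is the Gram matrix of the displayed basis.

Let $H_C$ be the matrix of the series $h(-,-)$ on the modules $A_u$, $N_1$, $N_2$. Since $N_i'=N_i\oplus F_i$, we have
$$H'=T(t^{-1})^TH_C\,T(t),\qquad T(t)=\begin{pmatrix}1&(\pi(F_1),\pi(F_2))\\0&1\end{pmatrix}.$$
The matrix $T(t)$ is invertible over $\ZZ[t^{\pm1}]$. So the values of $(H')^{-1}$ and $H_C^{-1}$ at $t=1$ are congruent over $\ZZ$. Now apply Lemma \ref{Hilbert} to $C$.
\end{proof}

\begin{theorem}\label{main}
The algebras $\gEnd_A(M)$ and $\gEnd_A(N)$ are noncommutative resolutions of the AS-Gorenstein isolated singularity $A$ of dimension $d$. The Euler form of the first is even, and that of the second is not. They are not derived equivalent.
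\end{theorem}
\begin{proof}
We have already seen that both algebras are resolutions of $A$. As an ungraded algebra, $\gEnd_A(M)$ is $B$, whose Euler form is even by Proposition \ref{even}.

Take $u=2\alpha$. By Proposition \ref{neighbour}, there is a finite direct sum $Z$ of simple $C$-modules and their suspensions such that
$$\langle Z,Z\rangle=\langle S_u,S_u\rangle-m_u\langle\theta,S_u\rangle+\frac{m_u^2}{4}\langle\theta,\theta\rangle ,$$
where the right-hand side is computed over $B$. The first term is even. The third term is even, because $\langle\theta,\theta\rangle\in\{0,8\}$ by Lemma \ref{E}. The second term is odd, by Proposition \ref{even} and Lemma \ref{parity}. Hence $\langle Z,Z\rangle$ is odd. Lemma \ref{invariant} completes the proof.
\end{proof}

\section{An illustrative example}\label{examples}
\begin{example}
Let $d=6$. Then $G=G_0$ has $64$ elements, and the six weights are
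$$\alpha,\quad -2\alpha,\quad \alpha+\epsilon,\qquad \bar\alpha,\quad -2\bar\alpha,\quad \bar\alpha+\epsilon .$$
The singularity $A$ has $30$ vertices, and each of the two resolutions has $32$. The arrows $a,b,p,q$ of $E$ have degrees $1,2,1,2$.

For $u=2\alpha$, the monomials of weight $u^*-u$ are $\zeta\bar\xi\bar\eta$ and $\xi\eta\bar\zeta$. Their weights agree because $4\alpha=4\bar\alpha$, which is the relation that makes $B$ even. Formula \eqref{Euler} gives
$$\langle S_u,S_u\rangle=2-2=0,\qquad \langle\theta,S_u\rangle=-1+1+0+1=1,\qquad \langle\theta,\theta\rangle=0 .$$
So the complex $Z$ in the proof of Theorem \ref{main} has $\langle Z,Z\rangle=-m_u$, which is odd.
\end{example}

The arrow $p$ has degree $d/2-2$, so the construction does not extend to $d=4$. The following case is left open.

\begin{question}
Are all noncommutative resolutions of a balanced CM isolated singularity of dimension $4$ or $5$ derived equivalent?
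\end{question}

\end{document}
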